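\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Lteam}{\Lambda_{\mathsf{team}}}
\newcommand{\Lsolo}{\Lambda_{\mathsf{solo}}}

\title{A Short Proof of the Constant-Factor Approximation\\ for Multi-Agent Combinatorial Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a multi-agent combinatorial contract, a principal divides a reward among agents, each of whom chooses a set of hidden, costly actions. D\"utting, Ezra, Feldman and Kesselheim showed that, for submodular rewards, polynomially many value and demand queries suffice to find a contract whose worst equilibrium is within a constant factor of the best equilibrium of any contract.

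We give a short, self-contained proof of this theorem. The maximum of the game's potential function is a lower bound on the reward of every equilibrium, and one demand query finds it. We raise the agents' shares greedily against this bound, and compare the result with an explicit list of contracts that pay one agent only. The approximation ratio is $1124$.
\end{abstract}

\section{Introduction}

A principal who sees only the outcome of a team's work has to motivate the team by giving away shares of that outcome \cite{Holmstrom82}. Every share she gives away buys effort and lowers her own return. The algorithmic question is how to choose the shares when each member of the team has exponentially many ways to contribute.

\paragraph{Model.}
There are $n$ agents and $m$ costly actions, and each action belongs to one agent. If the set $S$ of actions is taken, the expected reward is $f(S)$. A contract $\alpha$ gives agent $i$ the share $\alpha_i$ of the reward, and the agents respond with a pure Nash equilibrium. We write $\opt$ for the principal's utility in the best equilibrium of the best contract.

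\paragraph{Related previous work.}
This model is due to D\"utting, Ezra, Feldman and Kesselheim \cite{DEFK25}. It contains both the case of one agent with many actions \cite{DEFK21} and the case of many agents with one action each \cite{BFNW12,DEFK23}. The main result of \cite{DEFK25} is a constant-factor approximation for submodular $f$ that holds in every equilibrium of the computed contract.

\paragraph{Challenges in the original proof.}
The proof in \cite{DEFK25} looks for a good set of actions and derives a contract from it. As not every set can be incentivized, it introduces subset stability and a Doubling Lemma. To find a subset-stable set, it guesses the optimal reward, caps $f$, approximates a demand query at square-root bundle prices by two nested greedy procedures, and prunes the answer. The analysis of this step uses the Cauchy--Schwarz inequality and a bucketing of the agents. Large agents are handled by a single-agent FPTAS, a procedure that makes its output robust, and a two-stage reduction with several cases.

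\subsection{Our Results}

We prove Main Theorem~1 of \cite{DEFK25} in the following explicit form.

\begin{maintheorem}[See Sections~\ref{sec:team}, \ref{sec:solo}, \ref{sec:together}]
There is a deterministic algorithm that, for every instance with a submodular reward function, returns a contract under which every equilibrium gives the principal utility at least $\opt/1124$. It uses $O(n^3+nm^2)$ value and demand queries and $\mathrm{poly}(n,m)$ arithmetic operations.
\end{maintheorem}

The proof consists of two short algorithms and five lemmas, and relies on no outside result. We have not optimized the ratio. For comparison, multiplying out the constants in the analysis of \cite{DEFK25} gives a ratio above $10^{15}$.

We do not revisit the other results of \cite{DEFK25}, such as the FPTAS, the lower bound and the comparison with welfare. Also, both of our algorithms use demand queries, whereas one of the two branches in \cite{DEFK25} needs only value queries.

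\subsection{Our Techniques}

\paragraph{Searching over contracts.}
Price each action at its cost divided by its owner's share, and let $\Phi(\alpha)$ be the maximum of reward minus price. Every equilibrium of a contract $\alpha$ with positive shares has reward at least $\Phi(\alpha)$, so we can search over contracts directly and never have to construct a stable set. The key step is Lemma~\ref{lem:local}: if some vector $\beta$ has a much larger value of $\Phi$ than $2\alpha$ does, then raising a \emph{single} share of $\alpha$ increases $\Phi$ at a good rate. The textbook greedy rule then recovers a constant fraction of the reward that all agents but the best-paid one generate in the optimum.

\paragraph{The best-paid agent.}
This agent's share may be close to $1$, and then $\Phi$ is too pessimistic. (With one action of reward $1$ and cost $1-\delta$, we have $\opt=\delta$ but $(1-\alpha)\Phi(\alpha)\le\delta^2$.) So we also try paying one agent alone. A single inequality, Lemma~\ref{lem:exchange}, bounds both the loss from removing the other agents and the loss from an unfavorable equilibrium. Both losses are additive, and the greedy contract covers them. As a result we need no case analysis of the optimal contract.

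\subsection{Related Work}

\paragraph{Ideas that we borrow.}
The potential function is from \cite{VDPP24,DEFK25}, and the separate treatment of single-agent contracts is from \cite{DEFK23,DEFK25}. Lemma~\ref{lem:floor} uses the same deviation as the Doubling Lemma. Lemma~\ref{lem:exchange} isolates a calculation that occurs in Lemmas~4.5 and~5.2 of \cite{DEFK25}. That scaling up a contract gives its equilibrium a large potential, as in~\eqref{eq:scale} below, is the idea of the Scaling-for-Existence Lemma of \cite{DEFK25b}. The envelope argument in Lemma~\ref{lem:range} is due to \cite{DRT19}, and was used to limit the range of shares in \cite{DEFK25}. Anchoring that range at the reward of one action appears in \cite{DLL26}. Greedy selection by gain per unit of budget is classical \cite{Wolsey82,KMN99}.

\paragraph{Later algorithms.}
To our knowledge, the argument of \cite{DEFK25}, surveyed in \cite{Feldman25}, is the only earlier proof of the theorem. Two later algorithms are closest to ours. Ezra, Feldman, Molina and Schlesinger \cite{EFMS26} get an $O(\sqrt n)$-approximation for subadditive rewards. They maximize the potential at $O(\sqrt n)$ fixed equal-pay contracts, and also set aside the agent with a high share. Feldman, Gal-Tzur, Ponitka and Schlesinger \cite{FGPS26} approximate the best equal-pay contract for submodular rewards, using a two-level distorted greedy algorithm and the machinery of \cite{DEFK25}. What we add is the greedy maximization of $\Phi$ over unequal shares, and the way the two parts combine. For binary actions, much better constants are known \cite{FSS26}.

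\section{Model}\label{sec:model}

\paragraph{Actions and rewards.}
The set $A$ of $m$ actions is partitioned into $A_1,\dots,A_n$. For $S\subseteq A$, let $S_i=S\cap A_i$ and $S_{-i}=S\setminus A_i$. Action $j$ costs $c_j\ge0$, and $c(S)=\sum_{j\in S}c_j$. Let $Z=\{j: c_j=0\}$ be the set of free actions.

The reward $f:2^A\to[0,1]$ is monotone and submodular, with $f(\emptyset)=0$. We write $f(j)=f(\{j\})$ and $f(T\mid S)=f(S\cup T)-f(S)$. Since $f(T\mid S)$ is non-increasing in $S$, the function $f$ is subadditive, and for all $S,T\subseteq A$ and $h\in[n]$,
\begin{align}
\sum_i f(T_i\mid S)&\ge f(T)-f(S), \label{eq:up}\\
\sum_{i\ne h} f(S_i\mid S_{-i})&\le f(S_{-h}). \label{eq:down}
\end{align}
For \eqref{eq:up}, add the sets $T_i$ to $S$ one at a time. For \eqref{eq:down}, add the sets $S_i$, $i\neq h$, to $\emptyset$ one at a time.

\paragraph{Contracts and equilibria.}
For a vector $\alpha\in\mathbb R^n_{\ge0}$ let $|\alpha|=\sum_i\alpha_i$, and let $e_i$ be the $i$-th unit vector. A \emph{contract} is such a vector with $|\alpha|\le1$; a larger total never gives the principal positive utility. If $S$ is played, agent $i$ gets $\alpha_if(S)-c(S_i)$ and the principal gets $(1-|\alpha|)f(S)\ge 0$. The set $S$ is an \emph{equilibrium} of $\alpha$ if no agent $i$ gains by replacing $S_i$ with another subset of $A_i$. A contract \emph{guarantees} $\Lambda$ if the principal gets at least $\Lambda$ in each of its equilibria.

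\paragraph{The benchmark.}
For each $S$, the contracts with equilibrium $S$ form a compact set, so $\opt$ is attained. Throughout, we fix a contract $\alpha^\star$ and an equilibrium $S^\star$ of it with
\[
\opt=x\,f(S^\star),\qquad\text{where } x=1-|\alpha^\star|.
\]
We also fix an agent $h$ with the largest share in $\alpha^\star$. Thus $\alpha_i^\star\le\frac12$ for all $i\ne h$.

\paragraph{Oracles.}
A value query returns $f(S)$ for a given set $S$. A demand query takes prices $p\in\mathbb R_{\ge0}^A$ and returns an arbitrary maximizer of $f(S)-\sum_{j\in S}p_j$.

\section{A Greedy Contract for All Agents but One}\label{sec:team}

The first contract accounts for the free actions and for the work of the agents other than $h$.

\begin{theorem}\label{thm:team}
Algorithm~\ref{alg:team} makes $O(n^3)$ queries and returns a contract that guarantees $\Lteam$, where
\[
f(Z)\le 6\,\Lteam\qquad\text{and}\qquad f(S^\star_{-h})\le 534\,\Lteam .
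\]
\end{theorem}

\paragraph{Proof outline.}
Section~\ref{sec:potential} defines $\Phi$ and proves two inequalities for it. Section~\ref{sec:greedy} maximizes $\Phi$ greedily, and compares the result with a scaled copy of $\alpha^\star$.

\subsection{The Maximum Potential}\label{sec:potential}

For $\alpha\in\mathbb R^n_{>0}$, not necessarily a contract, define
\[
p_\alpha(S)=\sum_i\frac{c(S_i)}{\alpha_i}
\qquad\text{and}\qquad
\Phi(\alpha)=\max_{S\subseteq A}\bigl(f(S)-p_\alpha(S)\bigr).
\]
One demand query and one value query compute $\Phi(\alpha)$. The function $\Phi$ is non-decreasing in each coordinate, and $\Phi(\alpha)\ge f(Z)\ge0$. Agent $i$'s utility differs from $\alpha_i(f(S)-p_\alpha(S))$ by a term independent of $S_i$, so a set attaining the maximum is an equilibrium. The next lemma concerns all equilibria.

\begin{lemma}\label{lem:floor}
If $S$ is an equilibrium of a contract $\alpha\in\mathbb R^n_{>0}$, then $f(S)\ge\Phi(\alpha)$.
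\end{lemma}

\begin{proof}
Let $T$ attain $\Phi(\alpha)$. Agent $i$ does not gain by adding $T_i$ to his actions, so $f(T_i\mid S)\le c(T_i)/\alpha_i$. Summing over $i$ and using \eqref{eq:up} gives $f(T)-f(S)\le p_\alpha(T)$.
\end{proof}

We now compare an arbitrary vector $\beta$ with what can be gained by raising one share at a time.

\begin{lemma}\label{lem:local}
For all $\alpha,\beta\in\mathbb R^n_{>0}$,
\[
\Phi(\beta)\le 2\Phi(2\alpha)+\sum_i\bigl(\Phi(\alpha+\beta_ie_i)-\Phi(\alpha)\bigr).
\]
\end{lemma}

\begin{proof}
Let $S$ attain $\Phi(\alpha)$ and let $T$ attain $\Phi(\beta)$. Under $\alpha+\beta_ie_i$, the price of $S\cup T_i$ is at most $p_\alpha(S)+c(T_i)/\beta_i$. Hence
\[
\Phi(\alpha+\beta_ie_i)-\Phi(\alpha)\ge f(T_i\mid S)-c(T_i)/\beta_i .
\]
By \eqref{eq:up}, the right-hand sides sum to at least $f(T)-f(S)-p_\beta(T)=\Phi(\beta)-f(S)$. Finally,
\[
2\Phi(2\alpha)\ge 2f(S)-p_\alpha(S)=f(S)+\Phi(\alpha)\ge f(S).\qedhere
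\]
\end{proof}

\subsection{Raising Shares Greedily}\label{sec:greedy}

Let $\eta=\frac1{60n}$ and $G=\{\eta,2\eta,\dots,40n\eta\}$, so that the largest element of $G$ is $\frac23$. Algorithm~\ref{alg:team} tries every step size in $G$, since a small raise may have no effect where a larger one does. It returns the sum of its last two iterates. This vector dominates both the last iterate and twice any earlier one, as Lemma~\ref{lem:local} will require.

\begin{algorithm}[ht]
\caption{Greedy contract for the team}\label{alg:team}
\begin{algorithmic}[1]
\State $\alpha^0\gets(\eta,\dots,\eta)$ and $t\gets0$
\While{$|\alpha^t|<\frac1{12}$}
\State Choose $i\in[n]$ and $a\in G$ maximizing the \emph{rate} $\bigl(\Phi(\alpha^t+ae_i)-\Phi(\alpha^t)\bigr)/a$
\State $\alpha^{t+1}\gets\alpha^t+ae_i$ and $t\gets t+1$
\EndWhile
\State \Return $\hat\alpha=\alpha^{t-1}+\alpha^t$ and $\Lteam=\Phi(\hat\alpha)/6$
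\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:greedy}
Every $\beta\in G^n$ satisfies $\Phi(\beta)\le(2+15|\beta|)\,\Phi(\hat\alpha)$.
\end{lemma}

\begin{proof}
Over all rounds, the total share grows by at least $\frac1{12}-\frac1{60}=\frac1{15}$, while $\Phi$ grows by at most $\Phi(\hat\alpha)$. So in some round the chosen rate is at most $15\Phi(\hat\alpha)$. Let $\alpha$ be the iterate at the start of that round. The chosen rate is the largest available, so
\[
\Phi(\alpha+\beta_ie_i)-\Phi(\alpha)\le15\beta_i\,\Phi(\hat\alpha)\qquad\text{for all } i.
\]
Also $2\alpha\le\hat\alpha$ coordinatewise, so $\Phi(2\alpha)\le\Phi(\hat\alpha)$. Substitute both bounds into Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:team}]
Each round adds at least $\eta$ to the total share, so there are at most $4n$ rounds. Each round evaluates $\Phi$ at $O(n^2)$ points. The output has positive shares and $|\hat\alpha|\le\frac2{12}+\frac23=\frac56$, so it guarantees $\Phi(\hat\alpha)/6=\Lteam$ by Lemma~\ref{lem:floor}. Moreover, $f(Z)\le\Phi(\hat\alpha)=6\Lteam$.

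To bound $f(S^\star_{-h})$, let $\beta_h=\eta$, and for $i\ne h$ let $\beta_i$ be the smallest element of $G$ that is at least $\frac43\alpha_i^\star$. It exists because $\alpha_i^\star\le\frac12$. Then $|\beta|\le\frac43+n\eta=\frac{27}{20}$. In $S^\star$, no agent gains by dropping all his actions, so for $i\ne h$,
\[
c(S^\star_i)\le\alpha_i^\star f(S^\star_i\mid S^\star_{-i})\le\tfrac34\beta_i\,f(S^\star_i\mid S^\star_{-i}).
\]
Divide by $\beta_i$, sum over $i\neq h$, and apply \eqref{eq:down}. This gives $p_\beta(S^\star_{-h})\le\frac34f(S^\star_{-h})$, and therefore
\begin{equation}\label{eq:scale}
\Phi(\beta)\ge\tfrac14f(S^\star_{-h}).
\end{equation}
By Lemma~\ref{lem:greedy}, $f(S^\star_{-h})\le4\bigl(2+15\cdot\frac{27}{20}\bigr)\Phi(\hat\alpha)=89\,\Phi(\hat\alpha)=534\,\Lteam$.
\end{proof}

\section{A Contract for the Remaining Agent}\label{sec:solo}

The second contract approximates $\opt$ up to the two quantities bounded in Theorem~\ref{thm:team}.

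\begin{theorem}\label{thm:solo}
Algorithm~\ref{alg:solo} makes $O(nm^2)$ queries and returns a contract that guarantees $\Lsolo$, where
\[
\opt\le 8\,\Lsolo+8f(Z)+2f(S^\star_{-h}).
\]
\end{theorem}

A \emph{solo response} of agent $i$ to a share $a$ is a set $T\subseteq A_i$ maximizing $af(T)-c(T)$. It is an equilibrium of the contract $ae_i$, since unpaid agents gain nothing by acting. For $a>0$, one demand query finds a solo response: use the price $c_j/a$ for $j\in A_i$, and the prohibitive price $2$ for all other actions.

\subsection{Comparing Two Equilibria}

Raising an agent's share can lower the reward only by an amount controlled by what the other agents do.

\begin{lemma}\label{lem:exchange}
Let $S$ and $S'$ be equilibria of contracts $\alpha$ and $\alpha'$, respectively. If $\alpha'_i-\alpha_i\ge d>0$, then
\[
f(S)\le f(S')+\frac{f(S_{-i})+f(S'_{-i})}{d}.
\]
\end{lemma}

\begin{proof}
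At $S$, agent $i$ could switch to $S'_i$. By monotonicity and subadditivity, the reward would then be at least $f(S'_i)\ge f(S')-f(S'_{-i})$. As $\alpha_i\le1$, this gives the first inequality below, and the second is symmetric:
\begin{align*}
\alpha_if(S)-c(S_i)&\ge\alpha_if(S')-f(S'_{-i})-c(S'_i),\\
\alpha'_if(S')-c(S'_i)&\ge\alpha'_if(S)-f(S_{-i})-c(S_i).
\end{align*}
Their sum is $(\alpha'_i-\alpha_i)\bigl(f(S)-f(S')\bigr)\le f(S_{-i})+f(S'_{-i})$. Divide by $\alpha'_i-\alpha_i\ge d$.
\end{proof}

\subsection{Guessing the Principal's Share}

We need to know the principal's optimal share $x$ up to a constant factor. The next lemma confines it to a short list of ranges, whatever the magnitudes of the numbers in the input. For each action $j$ with $f(j)>c_j$, let $\delta_j=1-c_j/f(j)$.

\begin{lemma}\label{lem:range}
If $\opt>0$, then some action $j$ with $f(j)>c_j$ satisfies $4^{-m}\delta_j\le x\le\delta_j$.
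\end{lemma}

\begin{proof}
Let $j\in S^\star$ maximize $f(j)$, and let $i$ be its owner. We have $x>0$ and $0<f(S^\star)\le mf(j)$. Agent $i$ does not gain by dropping $j$, so
\[
c_j\le\alpha_i^\star f(\{j\}\mid S^\star\setminus\{j\})\le(1-x)f(j).
\]
Hence $f(j)>c_j$ and $x\le\delta_j$.

The function $U(a)=\max_{T\subseteq A_i}(af(T)-c(T))$ is the upper envelope of at most $2^m$ lines. So $[0,1]$ splits into at most $2^m$ intervals $[a,b]$, on each of which one set $T$ is a solo response throughout. Since $T$ is an equilibrium of $ae_i$,
\[
U(b)-U(a)=(b-a)f(T)\le(1-a)f(T)\le\opt .
\]
Summing over the intervals, and using $U(0)=0$, we obtain
\[
\delta_jf(j)=f(j)-c_j\le U(1)\le2^m\,\opt\le2^m\,x\,mf(j)\le4^mx\,f(j).\qedhere
\]
\end{proof}

\begin{algorithm}[ht]
\caption{Contract for a single agent}\label{alg:solo}
\begin{algorithmic}[1]
\State $Y\gets\{2^{-k}\delta_j : f(j)>c_j,\ k=2,\dots,2m+2\}$
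\State Start a list with the pair $(0,0)$, the zero contract with guarantee $0$
\For{$i\in[n]$ and $y\in Y$}
\State Find a solo response $T$ of agent $i$ to the share $1-2y$
\State Add the pair $\bigl((1-y)e_i,\ yf(T)-f(Z)\bigr)$ to the list
\EndFor
\State \Return a listed pair $(\alpha,\Lsolo)$ whose second entry is largest
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:solo}]
The query bound holds because $|Y|=O(m^2)$. Note that $Y\subseteq(0,\frac14]$.

We first check that each listed contract guarantees the number listed with it. This is clear for the zero contract. In any equilibrium $S$ of $(1-y)e_i$, the unpaid agents take only free actions, so $S_{-i}\subseteq Z$. Apply Lemma~\ref{lem:exchange} to the equilibrium $T$ of $(1-2y)e_i$ and to $S$, with $d=y$. As $T_{-i}=\emptyset$, we get $f(T)\le f(S)+f(Z)/y$. So the principal's utility $yf(S)$ is at least $yf(T)-f(Z)$.

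It remains to bound $\opt$. As $\Lsolo\ge0$, we may assume $\opt>0$. For the action $j$ of Lemma~\ref{lem:range}, the numbers $2^{-k}\delta_j$ in $Y$ start at or above $x/4$, halve at each step, and end at or below $x/4$. So some $y\in Y$ has $x/8\le y\le x/4$. Let $T$ be the solo response found for this $y$ and agent $h$. Since $\alpha_h^\star\le1-x$, we have $(1-2y)-\alpha_h^\star\ge x/2$. Lemma~\ref{lem:exchange}, applied to $S^\star$ and $T$ with $d=x/2$, yields
\[
\opt=xf(S^\star)\le xf(T)+2f(S^\star_{-h})\le8yf(T)+2f(S^\star_{-h}).
\]
Since $yf(T)\le\Lsolo+f(Z)$, the theorem follows.
\end{proof}

\section{Putting the Two Contracts Together}\label{sec:together}

\begin{proof}[Proof of the Main Theorem]
Run Algorithms~\ref{alg:team} and~\ref{alg:solo}, and return the contract with the larger guarantee $\Lambda=\max\{\Lteam,\Lsolo\}$. This takes $O(n^3+nm^2)$ queries and $\mathrm{poly}(n,m)$ arithmetic operations. The contract has an equilibrium, namely a maximizer of the potential or a solo response. Each of its equilibria gives the principal at least $\Lambda$. By Theorems~\ref{thm:solo} and~\ref{thm:team},
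\[
\opt\le8\,\Lsolo+8f(Z)+2f(S^\star_{-h})\le(8+8\cdot6+2\cdot534)\,\Lambda=1124\,\Lambda.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFNW12}
M.~Babaioff, M.~Feldman, N.~Nisan, and E.~Winter.
Combinatorial agency.
\emph{Journal of Economic Theory}, 147(3), 2012.

\bibitem{DLL26}
X.~Deng, H.~Li, and C.~Liu.
Approximating combinatorial contracts with arbitrary costs.
arXiv:2609.35803, 2026.

\bibitem{VDPP24}
R.~Deo-Campo Vuong, S.~Dughmi, N.~Patel, and A.~Prasad.
On supermodular contracts and dense subgraphs.
In \emph{SODA}, 2024.

\bibitem{DEFK21}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Combinatorial contracts.
In \emph{FOCS}, 2021.

\bibitem{DEFK23}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Multi-agent contracts.
In \emph{STOC}, 2023.

\bibitem{DEFK25}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Multi-agent combinatorial contracts.
In \emph{SODA}, pages 1857--1891, 2025.
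Numbering and constants refer to arXiv:2405.08260 (May 2024).

\bibitem{DEFK25b}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Black-box lifting and robustness theorems for multi-agent contracts.
arXiv:2511.19358, 2025.

\bibitem{DRT19}
P.~D\"utting, T.~Roughgarden, and I.~Talgam-Cohen.
Simple versus optimal contracts.
In \emph{EC}, 2019.

\bibitem{EFMS26}
T.~Ezra, M.~Feldman, M.~Molina, and M.~Schlesinger.
Sources of complexity in multi-agent combinatorial contracts.
arXiv:2611.41397, 2026.

\bibitem{Feldman25}
M.~Feldman.
Combinatorial contract design: Recent progress and emerging frontiers.
arXiv:2510.15065, 2025.

\bibitem{FGPS26}
M.~Feldman, Y.~Gal-Tzur, T.~Ponitka, and M.~Schlesinger.
Equal-pay contracts.
arXiv:2601.15478, 2026.

\bibitem{FSS26}
M.~Feldman, M.~Schlesinger, and S.~Shani.
Settling the complexity landscape of multi-agent contracts with binary actions.
arXiv:2609.34665, 2026.

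\bibitem{Holmstrom82}
B.~Holmstr\"om.
Moral hazard in teams.
\emph{Bell Journal of Economics}, 13(2), 1982.

\bibitem{KMN99}
S.~Khuller, A.~Moss, and J.~Naor.
The budgeted maximum coverage problem.
\emph{Information Processing Letters}, 70(1), 1999.

\bibitem{Wolsey82}
L.~A. Wolsey.
Maximising real-valued submodular functions: Primal and dual heuristics for location problems.
\emph{Mathematics of Operations Research}, 7(3), 1982.

\end{thebibliography}

\end{document}
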